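\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Riesz transforms and Hardy spaces]
{Riesz transforms characterization of Hardy spaces\\
for Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ on $\R^d$, $d\geq 1$, where $V\geq 0$ is locally integrable, and let $H^p_L$ be the Hardy space defined by the maximal function $\sup_{t>0}|e^{-tL}f|$. We prove, with no further assumption on $V$, that an integrable function $f$ is in $H^1_L$ if and only if its Riesz transforms $\partial_jL^{-1/2}f$, $j=1,\dots,d$, are integrable. The constants depend only on $d$. We also characterize $H^p_L$ by the Riesz transforms for all such $V$ and all $d/(d+1)<p<1$. The latter result rests on Kato's inequality for $L^{1/2}$ and on a one-sided version of the Stein--Weiss theorem.
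\end{abstract}

\maketitle

\section{Introduction.}

Let $V\in L^1_{loc}(\R^d)$ be nonnegative, and let $L=-\Delta+V$ be the self-adjoint operator given by the form $\int|\nabla g|^2+V|g|^2$. The kernels of the semigroups $T_t=e^{-tL}$ and $P_t=e^{t\Delta}$ satisfy
\begin{equation}\label{kac}
0\leq T_t(x,y)\leq P_t(x,y)=(4\pi t)^{-d/2}\exp(-|x-y|^2/4t).
\end{equation}
For $0<p\leq 1$ put
$$\M_Lf(x)=\sup_{t>0}|T_tf(x)|,\qquad \|f\|_{H^p_L}=\|\M_Lf\|_p .$$
The space $H^1_L$ consists of those $f\in L^1$ for which this norm is finite. For $p<1$ the space $H^p_L$ is the completion of $\{f\in L^2:\M_Lf\in L^p\}$. The Riesz transforms associated with $L$ are
$$R_jf=\lim_{\e\to0}\frac1{\sqrt\pi}\int_\e^{1/\e}\partial_jT_tf\,\frac{dt}{\sqrt t},\qquad j=1,\dots,d.$$
The limit exists in $L^2$ if $f\in L^2$, and in the sense of distributions if $f\in L^1$ (see Section 3). When $V=0$ we write $H^p$ and $\Rc_j$ for these classical objects.

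The operators $R_j$ map $H^p_L$ into $L^p$ for every $V$. This is due to Hofmann, Lu, Mitrea, Mitrea and Yan \cite{HLMMY} for $p=1$, and to Jiang and Yang \cite{JY} for $p<1$. The converse, that the $R_j$ characterize the Hardy space, has been proved for particular classes of potentials. Dziuba\'nski and Zienkiewicz obtained it for $H^1_L$ when $V$ satisfies a reverse H\"older inequality \cite{DZ1}, and when $d\geq 3$ and $\Delta^{-1}V\in L^\infty$ \cite{DZ2}; see also \cite{DP2,DP3}. Dziuba\'nski and Preisner \cite{DP} proved it under two conditions, called (D) and (K), which are stated in terms of a covering of $\R^d$ by cubes. Condition (K) says that $V$ is small on a cube at scales below its diameter. Condition (D) says that the mass of $T_t$ decays at larger scales. For later work based on such coverings see \cite{KP} and the recent paper \cite{He}.

Our first result is that no condition on the potential is needed.

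\begin{teo}\label{main}
Let $d\geq1$ and $0\leq V\in L^1_{loc}(\R^d)$. A function $f\in L^1(\R^d)$ belongs to $H^1_L$ if and only if $R_1f,\dots,R_df\in L^1(\R^d)$. Moreover,
\begin{equation}\label{eq1}
C^{-1}\|f\|_{H^1_L}\leq\|f\|_1+\sum_{j=1}^d\|R_jf\|_1\leq C\|f\|_{H^1_L},
\end{equation}
where $C$ depends only on $d$.
\end{teo}

The second result extends the characterization below $p=1$.

\begin{teo}\label{mainp}
Let $d\geq1$, $0\leq V\in L^1_{loc}(\R^d)$, and $d/(d+1)<p<1$. For every $f\in L^2(\R^d)$ we have
\begin{equation}\label{eqp}
\|f\|_{H^p_L}+\sum_{j=1}^d\|R_jf\|_{H^p}\leq C\Big(\|f\|_p+\sum_{j=1}^d\|R_jf\|_p\Big),
\end{equation}
where $C$ depends only on $d$ and $p$. Consequently, the three quantities
\begin{equation}\label{three}
\|f\|_{H^p_L},\qquad \|f\|_p+\sum_{j=1}^d\|R_jf\|_p,\qquad \|f\|_p+\sum_{j=1}^d\|R_jf\|_{H^p}
\end{equation}
are comparable on $L^2(\R^d)$.
\end{teo}

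\begin{remark}{\rm
The last assertion is false in general for $p\leq d/(d+1)$. Take $V\equiv1$ and $f=(I-\Delta)^{1/2}\phi$, where $\phi\in C_c^\infty$ and $\int\phi\neq0$. Then $\M_Lf$ decays rapidly, whereas $R_jf=\partial_j\phi$ has a nonzero first moment and so is not in $H^p$. On the other hand, for $V=0$ the first two quantities in (\ref{three}) are comparable for all $p>(d-1)/d$ (see \cite{SW,FS}). We have not been able to decide whether these two remain comparable for every $V$ when $(d-1)/d<p\leq d/(d+1)$.}
\end{remark}

The proofs use no covering and no atomic decomposition of $H^1_L$. We start from the factorization $R_j=\Rc_jS$, where $S=(-\Delta)^{1/2}L^{-1/2}$. The operator $S$ was used in \cite{DZ2}, where it is an isomorphism of $H^1_L$ onto $H^1$. Dziuba\'nski \cite{Dz} observed that it is bounded on $L^1$ for every $V\geq0$, by writing $L^{1/2}-(-\Delta)^{1/2}$ as an integral $K$ of the positive operators $P_t-T_t$. We show that the function $K|L^{-1/2}f|$ bounds, pointwise, the difference of suitable maximal functions of $f$ and $Sf$. This gives Theorem \ref{main}. For $p<1$ we estimate the same function by Kato's inequality. That inequality bounds $(-\Delta)^{1/2}|L^{-1/2}f|$ only from above, so we need a version of the Stein--Weiss theorem in which only the positive part of a function is controlled (Lemma \ref{one}).

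\medskip

{\bf Examples.} The proof of Theorem \ref{main} applies in other settings in which the case $V=0$ is known. In the two settings below we get (\ref{eq1}) for $L=-\sum_jX_j^2+V$ and $R_j=X_jL^{-1/2}$, for every locally integrable $V\geq0$, with a constant independent of $V$.

$\bullet$ The $X_j$ are the Dunkl operators of a root system with a nonnegative multiplicity function. The case $V=0$ is in \cite{ADH}. Hejna-\L y\.zwa \cite{He} proved (\ref{eq1}) under analogues of (D) and (K).

$\bullet$ The $X_j$ form a basis of the first layer of a stratified Lie algebra. The case $V=0$ is due to Christ and Geller \cite{CG}. Reverse H\"older potentials were treated in \cite{LLL}.

\section{Auxiliary estimates}

The first three lemmas are stated in the generality needed for the examples. The reader may take $X=\R^d$, $A=-\Delta$, and $D=d$.

Let $X$ be a space with a pseudometric $\rho$ and a measure $dx$. We assume that balls have positive finite measure and that, for some $D\geq1$,
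\begin{equation}\label{doub}
|B(x,\lambda r)|\leq C\lambda^D|B(x,r)|\qquad\text{for }\lambda\geq1.
\end{equation}
Let $M$ be the Hardy--Littlewood maximal operator, and put
$$G_t(x,y)=|B(x,\sqrt t)|^{-1}\exp(-c\rho(x,y)^2/t).$$
Let $A$ and $L$ be nonnegative self-adjoint operators on $L^2(X)$, with $L$ injective. We assume that $P_t=e^{-tA}$ and $T_t=e^{-tL}$ are contractions on $L^1$, and that
\begin{gather}
0\leq T_t(x,y)\leq P_t(x,y)\leq CG_t(x,y),\label{dom}\\
\Dom(L^{1/2})\subset\Dom(A^{1/2}),\qquad\|A^{1/2}g\|_2\leq\|L^{1/2}g\|_2.\label{form}
\end{gather}
The constants below depend only on those in (\ref{doub}) and (\ref{dom}). The range of $L^{1/2}$ is dense, so by (\ref{form}) the formula $S(L^{1/2}g)=A^{1/2}g$ defines a contraction $S$ on $L^2$.

Set $q=D/(D+1)$ and fix an integer $N\geq D+1$. We shall use the standard bound
\begin{equation}\label{der}
|t^k\partial_t^kT_t(x,y)|+|t^k\partial_t^kP_t(x,y)|\leq CG_t(x,y),\qquad 0\leq k\leq N,
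\end{equation}
which holds after decreasing $c$; see \cite[Theorem 6.17]{Ou}. (In the disc $|z-t|<t/2$ the kernels are holomorphic in $z$ and bounded by $C|B(x,\sqrt t)|^{-1/2}|B(y,\sqrt t)|^{-1/2}$. One applies (\ref{dom}) on the real diameter, the two constants theorem, and Cauchy's inequalities.)

Let $\chi(s)=s^{N-1}e^{-s}/(N-1)!$ for $s>0$ and $\chi(s)=0$ for $s\leq 0$. Then
$$(I+tL)^{-N}=\int_0^\infty\chi(s)T_{st}\,ds.$$
We put $\N_Lf=\sup_{t>0}|(I+tL)^{-N}f|$, and define $\M_A$ and $\N_A$ in the same way as $\M_L$ and $\N_L$. We always choose versions that are continuous in $t$ for almost every $x$, so that suprema may be taken over rational $t$.

The proof of the first lemma is an adaptation of the familiar argument with Peetre's maximal function; compare \cite{FS,SY}.

\begin{lema}\label{max}
For $f\in L^1(X)\cup L^2(X)$ we have, almost everywhere,
$$\N_Lf\leq\M_Lf\leq C\big(M((\N_Lf)^q)\big)^{1/q}.$$
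The same holds with $A$ in place of $L$.
\end{lema}

\begin{proof}
The first inequality is clear. Write $w_t(x,y)=1+\rho(x,y)/\sqrt t$, and note that $w_t(x,z)\leq w_t(x,y)w_t(y,z)$. Splitting into annuli centered at $y$ and using (\ref{doub}), we get, for $u\geq0$,
\begin{equation}\label{ann}
\int G_t(y,z)w_t(x,z)u(z)\,dz\leq Cw_t(x,y)^{D+1}Mu(x).
\end{equation}
Let
$$f^*(x)=\sup_{t>0}\,\esssup_y\,w_t(x,y)^{-D-1}|T_tf(y)|.$$
By (\ref{ann}), $f^*\leq CMf$, so $f^*$ is finite almost everywhere. Also $\M_Lf\leq Cf^*$, because $|T_{2t}f|\leq P_t|T_tf|$. Since $N>(D+1)/2$, for almost every $z$ we have
$$|(I+tL)^{-N}f(z)|\leq f^*(x)\int_0^\infty\chi(s)w_{st}(x,z)^{D+1}ds\leq Cf^*(x)w_t(x,z)^{D+1}.$$
By (\ref{der}), the kernel of $(I+tL)^NT_t$ is bounded by $CG_t$. As $(D+1)(1-q)=1$, we obtain
\begin{align*}
|T_tf(y)|&\leq C\int G_t(y,z)|(I+tL)^{-N}f(z)|\,dz\\
&\leq Cf^*(x)^{1-q}\int G_t(y,z)w_t(x,z)\N_Lf(z)^q\,dz\\
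&\leq Cf^*(x)^{1-q}w_t(x,y)^{D+1}M((\N_Lf)^q)(x).
\end{align*}
Hence $f^*\leq C(f^*)^{1-q}M((\N_Lf)^q)$, which gives the second inequality. The proof for $A$ is identical.
\end{proof}

For $f\in L^2$ define
$$Ef=\sup_{t>0}\big|(I+tL)^{-N}f-(I+tA)^{-N}Sf\big|.$$
Then
\begin{equation}\label{E}
|f-Sf|\leq Ef,\qquad|\N_Lf-\N_ASf|\leq Ef,
\end{equation}
where the first inequality comes from letting $t\to0$. Recall that
\begin{equation}\label{sqrt}
\sqrt\lambda=c_0\int_0^\infty(1-e^{-t\lambda})\frac{dt}{t^{3/2}},\qquad c_0=\frac1{2\sqrt\pi}.
\end{equation}
For $u\geq0$ we set
$$Ku=c_0\int_0^\infty(P_t-T_t)u\,\frac{dt}{t^{3/2}}.$$
By (\ref{dom}) the integrand is nonnegative, and $Ku$ increases with $u$.

\begin{lema}\label{comp}
If $g\in\Dom(L^{1/2})$ and $f=L^{1/2}g$, then $Ef\leq C_NK|g|$.
\end{lema}

\begin{proof}
The function $\chi$ is bounded and Lipschitz on $\R$, and $\chi$ and $\chi'$ decay exponentially. Splitting the integral at $s=t/2$ when $t>2$, we see that
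$$\int_0^\infty|\chi(t)-\chi(t-s)|\frac{ds}{s^{3/2}}\leq C(1+t)^{-3/2},\qquad t>0.$$
Let $\kappa(t)=c_0\int_0^\infty(\chi(t)-\chi(t-s))s^{-3/2}ds$ and $\kappa_\tau(t)=\tau^{-3/2}\kappa(t/\tau)$. Then $|\kappa_\tau(t)|\leq C(\tau+t)^{-3/2}$. By (\ref{sqrt}) and Fubini's theorem,
$$\sqrt\lambda\,(1+\tau\lambda)^{-N}=\int_0^\infty\kappa_\tau(t)e^{-t\lambda}\,dt,\qquad\lambda\geq0.$$
We apply this identity to $A$ and to $L$. Since $Sf=A^{1/2}g$, it gives
$$(I+\tau A)^{-N}Sf-(I+\tau L)^{-N}f=\int_0^\infty\kappa_\tau(t)(P_t-T_t)g\,dt.$$
It remains to use $|(P_t-T_t)g|\leq(P_t-T_t)|g|$ and $|\kappa_\tau(t)|\leq Ct^{-3/2}$.
\end{proof}

\begin{lema}\label{L1}
The operator $S$ extends from $L^1\cap L^2$ to a bounded operator on $L^1$. With this extension, {\rm(\ref{E})} holds for $f\in L^1$, and $\|Ef\|_1\leq C\|f\|_1$.
\end{lema}

\begin{proof}
Let $f\in L^1\cap L^2$ and $\delta>0$. The pair $A+\delta$, $L+\delta$ satisfies our assumptions. Denote the corresponding operators by $S_\delta$, $E_\delta$, and $K_\delta$. We have
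$$|(L+\delta)^{-1/2}f|\leq v:=\frac1{\sqrt\pi}\int_0^\infty e^{-\delta s}T_s|f|\,\frac{ds}{\sqrt s}\in L^1,$$
so $E_\delta f\leq CK_\delta v$ by Lemma \ref{comp}. The function $m(s)=e^{-\delta s}\|T_s|f|\|_1$ decreases continuously from $\|f\|_1$ to $0$. As $P_t$ is a contraction on $L^1$,
\begin{align*}
\|K_\delta v\|_1&\leq c_0\int_0^\infty\big(\|v\|_1-e^{-\delta t}\|T_tv\|_1\big)\frac{dt}{t^{3/2}}\\
&=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\big(m(s)-m(s+t)\big)\frac{ds}{\sqrt s}\,\frac{dt}{t^{3/2}}\\
&=\frac1{2\pi}\int_0^\infty\Big(\int_0^a\frac{2\,ds}{\sqrt{s(a-s)}}\Big)(-dm(a))=\|f\|_1.
\end{align*}
Thus $\|E_\delta f\|_1\leq C\|f\|_1$. Next,
$$S_\delta f=SL^{1/2}(L+\delta)^{-1/2}f+\big((A+\delta)^{1/2}-A^{1/2}\big)(L+\delta)^{-1/2}f.$$
The $L^2$-norm of the last term is at most $\sqrt\delta\,\|(L+\delta)^{-1/2}f\|_2$. Since $L$ is injective, the spectral theorem shows that $S_\delta f\to Sf$ in $L^2$ as $\delta\to0$. So, for each fixed $t$, the difference in the definition of $E_\delta f$ converges in $L^2$ to the one in the definition of $Ef$. Along a subsequence it converges almost everywhere for all rational $t$, and Fatou's lemma gives $\|Ef\|_1\leq C\|f\|_1$.

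By (\ref{E}), $\|Sf\|_1\leq C\|f\|_1$. A general $f\in L^1$ is handled by approximation in $L^1$ and another application of Fatou's lemma.
\end{proof}

\begin{coro}\label{transfer}
For $f\in L^1(X)$ we have $\|\M_Lf\|_1\sim\|f\|_1+\|\M_ASf\|_1$. In particular, the two sides are finite simultaneously.
\end{coro}

\begin{proof}
By Lemma \ref{max} and the boundedness of $M$ on $L^{1/q}$, we may replace $\M_L$ and $\M_A$ by $\N_L$ and $\N_A$. Now use (\ref{E}), Lemma \ref{L1}, and $|f|\leq\M_Lf$.
\end{proof}

For the rest of this section $X=\R^d$, $A=-\Delta$, $L=-\Delta+V$, and $q=d/(d+1)$. We write $\Rc=(\Rc_1,\dots,\Rc_d)$. The next lemma contains Kato's inequality $L^{1/2}|g|\leq\sgn(g)L^{1/2}g$, which for $V=0$ is a case of the pointwise inequality of \cite{CC}.

\begin{lema}\label{kato}
For every real-valued $f\in L^2(\R^d)$ there is a real-valued $k\in L^2(\R^d)$ such that
$$|\Rc k|\leq|\Rc Sf|\qquad\text{and}\qquad Ef\leq C(|f|-k)$$
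almost everywhere. In particular, $k\leq|f|$.
\end{lema}

\begin{proof}
Suppose first that $f=L^{1/2}g$, where $g\in\Dom(L^{1/2})$ is real-valued. Then $|g|\in W^{1,2}(\R^d)$, and we put $k=(-\Delta)^{1/2}|g|$. We have
$$|\Rc k|=\big|\nabla|g|\big|=|\nabla g|=|\Rc Sf|.$$
Since $\sgn(g)T_tg\leq T_t|g|$,
$$(P_t-T_t)|g|\leq\sgn(g)(g-T_tg)-(|g|-P_t|g|).$$
Integrate against $c_0t^{-3/2}dt$ over $(\e,\infty)$ and let $\e\to0$. The left-hand side increases to $K|g|$. By (\ref{sqrt}), the right-hand side converges in $L^2$ to $\sgn(g)f-k$. Hence $K|g|\leq|f|-k$, and Lemma \ref{comp} applies.

In general, choose real-valued $f_n$ in the range of $L^{1/2}$ with $f_n\to f$ in $L^2$. The corresponding functions $k_n$ satisfy $\|k_n\|_2\leq\|f_n\|_2$, so a subsequence converges weakly to some $k$. For each $t>0$ and each unit vector $e\in\R^d$, the inequalities
$$\big|(I+tL)^{-N}f_n-(I+tA)^{-N}Sf_n\big|\leq C(|f_n|-k_n),\qquad e\cdot\Rc k_n\leq|\Rc Sf_n|$$
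are preserved under weak limits. Taking suprema over countable dense sets of $t$ and $e$ finishes the proof.
\end{proof}

Stein and Weiss \cite{SW} proved that $|\nabla H|^{(d-1)/d}$ is subharmonic when $H$ is harmonic on a domain in $\R^{d+1}$. We need a function of $\nabla H$ that is subharmonic and vanishes on a half-line. For $Y=(Y',Y_{d+1})\in\R^d\times\R$ let
$$\theta(Y)=|Y'|+\max(Y_{d+1},0).$$

\begin{lema}\label{sub}
There is a continuous function $\Phi:\R^{d+1}\to[0,\infty)$ such that
\begin{equation}\label{size}
C^{-1}|Y|^{q-1}\theta(Y)\leq\Phi(Y)\leq C|Y|^{q-1}\theta(Y)\qquad\text{for }Y\neq0,
\end{equation}
and $\Phi(\nabla H)$ is subharmonic whenever $H$ is a real-valued harmonic function on an open subset of $\R^{d+1}$.
\end{lema}

We postpone the proof to Section 4.

Let $p_t$ be the Poisson kernel on $\R^d$. We recall two classical facts about functions $k\in L^2(\R^d)$ (see \cite{FS} and \cite[Chapter III]{St}). First, $\|k\|_{H^p}\sim\|\sup_t|p_t*k|\|_p$. Second, the Riesz transforms are bounded on the Hardy spaces:
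\begin{equation}\label{RH}
\big\|\sup_t|p_t*\Rc_jk|\big\|_r\leq C_r\big\|\sup_t|p_t*k|\big\|_r,\qquad0<r\leq2,
\end{equation}
and $C_r$ stays bounded when $r$ stays in a compact subset of $(0,1)$.

\begin{lema}\label{one}
Let $d/(d+1)<p<1$. For every real-valued $k\in L^2(\R^d)$, with $k_+=\max(k,0)$, we have
$$\|k\|_{H^p}\leq C_{d,p}\big(\|k_+\|_p+\|\,|\Rc k|\,\|_p\big).$$
\end{lema}

\begin{proof}
Put $b=k_++|\Rc k|$ and assume that $b\in L^p$. The field
$$F(x,t)=\big(-p_t*\Rc k(x),\ p_t*k(x)\big)$$
is the gradient of a harmonic function in the upper half-space. Let
$$u=\sup_t|F(\cdot,t)|\in L^2,\qquad w=\sup_t|p_t*\Rc k|.$$
For $\e>0$ the function $\Phi(F(x,t+\e))$ is bounded, subharmonic, and continuous for $t\geq0$. It is therefore at most $p_t*\Phi(F(\cdot,\e))(x)$. We let $\e\to0$, using $Cu^q\in L^{2/q}$ as a majorant. Since $\theta(Y)\leq2|Y|$, (\ref{size}) gives $\Phi\leq C\theta^q$, and so
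$$\Phi(F(x,t))\leq Cp_t*b^q(x)\leq CM(b^q)(x).$$
The lower bound in (\ref{size}) now yields
\begin{equation}\label{w}
w\leq Cu^{1-q}M(b^q).
\end{equation}

Define $r_0=2$ and $1/r_{n+1}=(1-q)/r_n+q/p$. Then $r_n$ decreases to $p$. By (\ref{w}), H\"older's inequality, and the boundedness of $M$ on $L^{p/q}$,
$$\|w\|_{r_{n+1}}\leq C\|u\|_{r_n}^{1-q}\|b\|_p^q.$$
Since $k=-\sum_j\Rc_j\Rc_jk$, (\ref{RH}) gives $\|u\|_{r_{n+1}}\leq C\|w\|_{r_{n+1}}$. The constant can be taken independent of $n$, because $r_n\to p<1$. Hence
$$\|u\|_{r_{n+1}}\leq C'\|u\|_{r_n}^{1-q}\|b\|_p^q,\qquad\|u\|_{r_0}<\infty.$$
It follows that $\limsup_n\|u\|_{r_n}\leq(C')^{1/q}\|b\|_p$. By Fatou's lemma the same bound holds for $\|u\|_p$.
\end{proof}

\begin{remark}{\rm
Lemma \ref{one} fails for $p\leq d/(d+1)$. Let $k=(-\Delta)^{1/2}\phi$ with $0\leq\phi\in C_c^\infty$, $\phi\not\equiv0$. Then $k_+$ and $\Rc k=\nabla\phi$ are bounded and compactly supported, while $-k(x)\sim|x|^{-d-1}$ for large $|x|$.}
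\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{mainp}}

The operators $A=-\Delta$ and $L=-\Delta+V$ satisfy the assumptions of Section 2, with constants depending only on $d$. We first check that
\begin{equation}\label{fact}
R_jf=\Rc_jSf\qquad\text{for }f\in L^1(\R^d)\cup L^2(\R^d).
\end{equation}

Let $f\in L^2$ and $g_\e=\pi^{-1/2}\int_\e^{1/\e}T_tf\,t^{-1/2}dt$. By the spectral theorem, $L^{1/2}g_\e\to f$ in $L^2$. Hence $\partial_jg_\e=\Rc_jSL^{1/2}g_\e\to\Rc_jSf$ in $L^2$, which is (\ref{fact}).

Now let $f\in L^1$ and $\psi\in\mathcal S(\R^d)$. By (\ref{kac}) and (\ref{form}),
$$\|\partial_jT_tf\|_2\leq Ct^{-1/2}\|T_{t/2}f\|_2\leq Ct^{-1/2-d/4}\|f\|_1.$$
We use this for $t\geq1$. For $t<1$ we use $|\langle\partial_jT_tf,\psi\rangle|\leq\|f\|_1\|\partial_j\psi\|_\infty$. As in \cite[Section 2]{DP}, it follows that the limit defining $R_jf$ exists and
$$|\langle R_jf,\psi\rangle|\leq C\|f\|_1\big(\|\psi\|_2+\|\partial_j\psi\|_\infty\big).$$
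This also holds for $\Rc_j$. By Lemma \ref{L1}, both sides of (\ref{fact}) are therefore continuous from $L^1$ to $\mathcal S'$. They agree on $L^1\cap L^2$, hence on $L^1$.

\begin{proof}[Proof of Theorem \ref{main}]
The theorem of Fefferman and Stein \cite{FS} says that
\begin{equation}\label{class}
\|\M_Ah\|_1\sim\|h\|_1+\sum_{j}\|\Rc_jh\|_1\qquad\text{for }h\in L^1,
\end{equation}
where the right-hand side is infinite if some $\Rc_jh$ is not an integrable function. Apply this to $h=Sf$. Corollary \ref{transfer} and (\ref{fact}) give
$$\|f\|_{H^1_L}\sim\|f\|_1+\|Sf\|_1+\sum_{j=1}^d\|R_jf\|_1.$$
By Lemma \ref{L1}, the term $\|Sf\|_1$ can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
Considering real and imaginary parts, we may assume that $f$ is real-valued. Let $\sigma=\|f\|_p+\sum_j\|R_jf\|_p$ be finite, and let $k$ be the function from Lemma \ref{kato}. Then $k_+\leq|f|$ and, by (\ref{fact}), $|\Rc k|\leq\sum_j|R_jf|$. Lemma \ref{one} gives $\|k\|_p\leq\|k\|_{H^p}\leq C\sigma$. Therefore
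\begin{equation}\label{Ep}
\|Ef\|_p\leq C\|\,|f|-k\,\|_p\leq C\sigma.
\end{equation}
Put $h=Sf$. By (\ref{E}) and (\ref{fact}), we have $|h|\leq|f|+Ef$ and $\Rc_jh=R_jf$. So (\ref{Ep}) and a second application of Lemma \ref{one} give $\|h\|_{H^p}\leq C\sigma$. By (\ref{RH}), $\|R_jf\|_{H^p}\leq C\sigma$. Finally, $\N_Lf\leq\M_Ah+Ef$ by (\ref{E}). Since $p>q$, Lemma \ref{max} implies
$$\|f\|_{H^p_L}\leq C\|\N_Lf\|_p\leq C\big(\|h\|_{H^p}+\|Ef\|_p\big)\leq C\sigma.$$
This proves (\ref{eqp}).

It remains to bound the second quantity in (\ref{three}) by each of the other two. For the third this follows from $\|R_jf\|_p\leq\|R_jf\|_{H^p}$. For the first we use $|f|\leq\M_Lf$ and the following consequence of the results of \cite[Section 6]{JY}: if $0\leq V\in L^1_{loc}$ and $0<p\leq1$, then $\|R_jf\|_p\leq C\|\M_Lf\|_p$ for all $f\in L^2$.
\end{proof}

We now justify the examples from Section 1. In both, $A=-\sum_jX_j^2$ and $L$ is the form sum of $A$ and $V$. On a stratified group, $\rho$ is the control distance. In the Dunkl setting, $\rho$ is the distance between orbits of the reflection group, and $dx$ is the associated weighted measure. In both cases (\ref{doub}) holds and $|B(x,r)|\geq cr^D$, where $D$ is the homogeneous dimension. The semigroup $P_t$ is Markovian and has Gaussian upper bounds (see \cite{VSC} and \cite[Theorem 4.1]{ADH}). Trotter's formula then gives (\ref{dom}), and $L$ is injective because $\|T_t\|_{L^1\to L^2}\leq Ct^{-D/4}$. So Corollary \ref{transfer} applies. The proof of (\ref{fact}) is unchanged, with $X_j$ in place of $\partial_j$ and $D$ in place of $d$. Finally, (\ref{class}) holds with $\Rc_j=X_jA^{-1/2}$ by \cite{CG} and \cite{ADH}, and (\ref{eq1}) follows as above.

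\section{Proof of Lemma \ref{sub}}

We obtain $\Phi$ by expressing the Poisson kernel as a function of its own gradient. Let $e=(0,\dots,0,1)\in\R^{d+1}$ and
$$\Pi(\xi)=\frac{\xi\cdot e}{|\xi|^{d+1}},\qquad\xi\in\R^{d+1}_+=\{\xi:\xi\cdot e>0\}.$$
This function is positive, harmonic, and homogeneous of degree $-d$. Write $\xi=r\omega$ with $|\omega|=1$, and let $a=\omega\cdot e\in(0,1]$. Then
\begin{equation}\label{grad}
-\nabla\Pi(\xi)=r^{-d-1}Z,\qquad Z=(d+1)a\,\omega-e.
\end{equation}
As $\omega$ runs over the open upper hemisphere, $Z$ runs once over the sphere with diameter $[-e,d\,e]$, with the point $-e$ removed. The origin lies inside this sphere. Hence $-\nabla\Pi$ is a bijection of $\R^{d+1}_+$ onto $\R^{d+1}\setminus\Lambda$, where $\Lambda=\{-se:s\geq0\}$. We define
\begin{equation}\label{def}
\Phi(-\nabla\Pi(\xi))=\Pi(\xi),\qquad\Phi=0\ \text{ on }\Lambda.
\end{equation}

To verify (\ref{size}), let $Y=-\nabla\Pi(\xi)$. We have $|Z|^2=1+(d^2-1)a^2\sim1$, so $|Y|\sim r^{-d-1}$ and $\Phi(Y)=ar^{-d}\sim a|Y|^q$. Moreover,
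$$\theta(Z)=(d+1)a\sqrt{1-a^2}+\max\big((d+1)a^2-1,0\big)\sim a.$$
Thus $\theta(Y)\sim a|Y|$, and (\ref{size}) holds off $\Lambda$. On $\Lambda$ both $\Phi$ and $\theta$ vanish.

Next consider the Hessian $\Pi''$. If $v\perp\xi$, a direct computation gives
$$-\Pi''(\xi)v\cdot v=(d+1)(\xi\cdot e)|\xi|^{-d-3}|v|^2.$$
So $-\Pi''(\xi)$ has at least $d$ positive eigenvalues. Its trace is zero, and therefore the remaining eigenvalue is negative. In particular, $-\nabla\Pi$ is a diffeomorphism and $\Phi$ is smooth off $\Lambda$. By (\ref{size}), $\Phi$ is continuous on $\R^{d+1}$.

Differentiating (\ref{def}), we get $-\Pi''(\xi)\nabla\Phi(Y)=\nabla\Pi(\xi)$. Euler's identity gives $-\Pi''(\xi)\xi=(d+1)\nabla\Pi(\xi)$. Consequently,
$$\nabla\Phi(Y)=\frac\xi{d+1},\qquad\Phi''(Y)=\frac1{d+1}\big(-\Pi''(\xi)\big)^{-1}.$$
The eigenvalues of $\Phi''(Y)$ thus satisfy
\begin{equation}\label{eig}
m_0<0<m_1,\dots,m_d,\qquad\sum_{i=1}^d\frac1{m_i}=\frac1{|m_0|}.
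\end{equation}

Let $H$ be harmonic. At a point where $\nabla H\notin\Lambda$, let $(s_{ij})_{i,j=0}^d$ be the matrix of $H''$ in an orthonormal basis of eigenvectors of $\Phi''(\nabla H)$. It is symmetric and has trace zero. Since $\Delta\nabla H=0$,
$$\Delta\big(\Phi(\nabla H)\big)=\tr\big(\Phi''(\nabla H)(H'')^2\big)=\sum_{i=0}^dm_is_{ii}^2+\sum_{0\leq i<j\leq d}(m_i+m_j)s_{ij}^2.$$
By (\ref{eig}), $m_i\geq|m_0|$ for $i\geq1$, so the second sum is nonnegative. The first sum is also nonnegative, because the Cauchy--Schwarz inequality and (\ref{eig}) give
$$|m_0|s_{00}^2=|m_0|\Big(\sum_{i=1}^ds_{ii}\Big)^2\leq\sum_{i=1}^dm_is_{ii}^2.$$
Hence $\Phi(\nabla H)$ is subharmonic on the open set where it is positive. At the remaining points it vanishes, and there the sub-mean value inequality holds because $\Phi\geq0$. This completes the proof. \qed

\end{document}
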